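\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rcp}{\operatorname{rcp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An elementary proof of Kerr's zero entropy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr proved that an automorphism of a separable exact $C^*$-algebra with zero Voiculescu--Brown entropy has zero topological entropy on the unit ball of the dual. We give a short self-contained proof. The Elton--Pajor theorem and the type 2 estimate for Schatten classes are both replaced by one integral over a torus, which we bound above by expanding a power series and below by restricting to disjoint cubes. The same integral shows, without measure-theoretic entropy, that Voiculescu's entropy dominates topological entropy in the commutative case.
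\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha$ be an automorphism of an exact $C^*$-algebra $A$, and let $ht(\alpha)$ be its Voiculescu--Brown entropy \cite{V,Br}. Let $S_\alpha(\sigma)=\sigma\circ\alpha$ be the induced homeomorphism of the closed unit ball of $A^*$, with the weak$^*$ topology. We prove the main theorem of \cite{K}. It is stated there, as Theorem 3.3, for separable $A$; we do not need that assumption.

\begin{theorem}[Kerr]\label{main}
If $ht(\alpha)=0$, then $\htop(S_\alpha)=0$. Hence the induced homeomorphisms of the quasi-state space and, when $A$ is unital, of the state space also have zero topological entropy.
\end{theorem}

\subsection*{Previous proofs}
The commutative case is due to Glasner and Weiss \cite{GW}. Kerr's proof extends their geometric argument and rests on two results from the local theory of Banach spaces.
\begin{enumerate}
\item The theorem of Elton and Pajor \cite{E,P}, which depends on the Sauer--Shelah lemma. It turns exponentially many separated functionals into a copy of $\ell_1^n$ of proportional dimension.
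\item Tomczak-Jaegermann's estimate for the type 2 constants of the Schatten classes \cite{TJ}. It shows that $M_r$ contains such a copy only if $r$ is exponential in $n$.
\end{enumerate}
Kerr and Li gave a second proof \cite[Theorem 3.5 and Remark 3.7]{KL1}. It needs no separability and uses the same two inputs. Later work on combinatorial independence \cite{KL2,LL} gives other extraction results of the kind in (1), again through lemmas of Sauer--Shelah type.

There are two other related methods. In the commutative case one can use Maurey's empirical method (see, for example, the volume estimate in \cite[Lemma 2.2]{Ba}). This relies on $\mathbb C^r$ having only $r$ pure states, so it does not apply directly to $M_r$. For matrices, a bound like Lemma~\ref{ball} below can be extracted from the mistake bound for online learning of quantum states \cite[Theorem 1]{ACHKN}. That bound is proved by a regret analysis of matrix multiplicative weights or of regularization by von Neumann entropy.

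\subsection*{What is new}
Our contribution is a proof that counts separated functionals directly. It does not find a copy of $\ell_1^n$, and it neither cites nor reproves (1), (2) or the mistake bound. It uses no quantum entropy and no trace inequality of H\"older or Golden--Thompson type. The only inequalities for the trace on $M_d$ that it needs are
\begin{equation}\label{trivial}
|\Tr w|\le d \qquad\text{and}\qquad e^{\rho(H)}\le \Tr e^H,
\end{equation}
for a contraction $w$, a self-adjoint matrix $H$ and a state $\rho$. The second holds because $\rho(H)$ is at most the largest eigenvalue of $H$. The whole proof is in Section~\ref{proof}.

The counting lemma is also sharp enough to give the following inequality \cite[Proposition 4.8]{V}.

\begin{theorem}[Voiculescu]\label{comm}
Let $T$ be a homeomorphism of a compact Hausdorff space $X$, and let $\alpha(f)=f\circ T$ on $C(X)$. Then $\htop(T)\le ht(\alpha)$.
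\end{theorem}

Voiculescu's proof, for metrizable $X$, uses the variational principle and Connes--Narnhofer--Thirring entropy. The general case is reduced to that one in \cite[Proposition 3.1]{KL1}. Kerr records the problem of finding a proof without measure-theoretic entropies (\cite[Remark 3.8]{K}; see also \cite[Section 1]{K2}). Section~\ref{commsec} gives such a proof, and I know of no earlier one.

The individual devices we use are familiar. Termwise comparison with positive coefficients is the Hardy--Littlewood majorant argument. Expansion of traces into words is the moment method, used for operator Khintchine inequalities in \cite{Bu}. The use of $\Tr e^H$ to control a largest eigenvalue follows \cite{AW}. Taking several copies of a state to sharpen its expectation values is standard in quantum information, as in \cite{A}.

\section{Definitions}

For a finite set $\Omega\subset A$ and $\delta>0$, recall the definition of $\rcp(\Omega,\delta)$. Fix a faithful representation $\pi:A\to\mathcal B(\mathcal H)$. Then $\rcp(\Omega,\delta)$ is the least rank $r\ge1$ of a finite-dimensional $C^*$-algebra $B$ admitting completely positive contractions $\phi:A\to B$ and $\psi:B\to\mathcal B(\mathcal H)$ with
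\[
\|\psi(\phi(x))-\pi(x)\|<\delta\qquad(x\in\Omega).
\]
It does not depend on $\pi$ \cite{Br}. The rank is the sum of the sizes of the matrix blocks, so we may regard $B$ as a unital subalgebra of $M_r$. With $\Omega_n=\Omega\cup\alpha\Omega\cup\dots\cup\alpha^{n-1}\Omega$, put
\[
ht(\alpha,\Omega,\delta)=\limsup_{n\to\infty}\frac1n\log\rcp(\Omega_n,\delta),
\qquad ht(\alpha)=\sup_{\Omega,\delta}ht(\alpha,\Omega,\delta).
\]

A subset of $\mathbb R^N$ is \emph{$\eps$-separated} if its distinct points are at distance greater than $\eps$ in the supremum norm. Let $T$ be a homeomorphism of a compact Hausdorff space $X$, and let $\mathcal F$ be a family of continuous functions $X\to[-1,1]$ that separates points. For finite nonempty $F\subset\mathcal F$, let $s_n(F,\eps)$ be the largest size of an $\eps$-separated set of \emph{orbit vectors}
\[
\big(f(T^lx)\big)_{f\in F,\ 0\le l<n}\in[-1,1]^{n|F|},\qquad x\in X.
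\]
The usual description of entropy by separated sets reads
\begin{equation}\label{bowen}
\htop(T)=\sup_{F,\eps}\ \limsup_{n\to\infty}\frac1n\log s_n(F,\eps).
\end{equation}
We use only the inequality $\le$, which follows from the open cover definition in this way. Since $\mathcal F$ generates the topology, compactness gives, for each open cover $\mathcal U$, some $F$ and $\eps$ such that every set $\{y:\max_{f\in F}|f(y)-f(x)|\le\eps\}$ lies in a member of $\mathcal U$. A maximal $\eps$-separated set of orbit vectors is an $\eps$-net, so $\bigvee_{l=0}^{n-1}T^{-l}\mathcal U$ has a subcover of size at most $s_n(F,\eps)$.

\section{The proof}\label{proof}

Commuting unitaries in $M_d$ have at most $d$ joint eigenvalues. The first lemma is an approximate version of this fact that needs no commutativity.

\begin{lemma}\label{count}
For $0<\eps\le1$ and $\eta>0$ there is $\delta>0$ such that the following holds for all $d$ and $N$. Let $u_1,\dots,u_N\in M_d$ be contractions, and let $E\subset[-1,1]^N$ be $2\eps$-separated. Suppose that for each $b\in E$ there is a state $\rho_b$ on $M_d$ with
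\[
|\rho_b(u_j)-e^{ib_j}|\le\delta\qquad(1\le j\le N).
\]
Then $|E|\le d\,e^{\eta N}$.
\end{lemma}

\begin{proof}
For $\lambda>0$ put
\[
I=\int_{-\pi}^{\pi}e^{\lambda\cos s}\,ds,\qquad
J=\int_{-\eps}^{\eps}e^{\lambda\cos s}\,ds.
\]
Since $I-J\le2\pi e^{\lambda\cos\eps}$ and $J\ge\eps e^{\lambda\cos(\eps/2)}$, we have $I/J\to1$ as $\lambda\to\infty$. Fix $\lambda$, and then $\delta>0$, so that $e^{\lambda\delta}I/J\le e^\eta$. For $t\in Q=[-\pi,\pi]^N$ define the self-adjoint matrix
\[
H(t)=\frac\lambda2\sum_{j=1}^N\big(e^{-it_j}u_j+e^{it_j}u_j^*\big).
\]
The lemma follows from the two inequalities
\begin{equation}\label{sandwich}
|E|\,\big(e^{-\lambda\delta}J\big)^N\ \le\ \int_Q\Tr e^{H(t)}\,dt\ \le\ d\,I^N .
\end{equation}

\emph{Upper bound.} Multiply out $\Tr H(t)^p$. Each term has the form $(\lambda/2)^pe^{i\nu\cdot t}\Tr w$, where $\nu\in\mathbb Z^N$ and $w$ is a word in the $u_j$ and $u_j^*$. The integral of $e^{i\nu\cdot t}$ over $Q$ is $0$ or $(2\pi)^N$, hence nonnegative, and $|\Tr w|\le d=\Tr1$. So replacing every $u_j$ by the identity matrix can only increase the integral:
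\[
\int_Q\Tr H(t)^p\,dt\le d\int_Q\Big(\lambda\sum_{j}\cos t_j\Big)^p\,dt .
\]
Divide by $p!$ and sum over $p\ge0$; both series converge uniformly on $Q$. The right side sums to $d\,I^N$.

\emph{Lower bound.} For $b\in E$, \eqref{trivial} and the hypothesis give
\[
\Tr e^{H(t)}\ge e^{\rho_b(H(t))}
=\prod_{j}e^{\lambda\re(e^{-it_j}\rho_b(u_j))}
\ge\prod_{j}e^{\lambda\cos(t_j-b_j)-\lambda\delta}.
\]
Thus the cube $b+[-\eps,\eps]^N$ contributes at least $(e^{-\lambda\delta}J)^N$ to the integral. These $|E|$ cubes are disjoint and lie in $Q$, and the integrand is positive.
\end{proof}

Passing to a fixed tensor power makes the hypothesis on the states automatic.

\begin{lemma}\label{ball}
For $0<\eps\le1$ and $\eta>0$ there is $k\in\mathbb N$ such that the following holds for all $r$ and $N$. If $a_1,\dots,a_N$ are contractions in a $C^*$-algebra $B\subset M_r$, then every $2\eps$-separated subset of
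\[
W=\big\{(\re\tau(a_j))_{j=1}^N:\ \tau\in B^*,\ \|\tau\|\le1\big\}\subset[-1,1]^N
\]
has at most $(2r)^ke^{\eta N}$ elements.
\end{lemma}

\begin{proof}
Consider the self-adjoint contractions
\[
h_j=\begin{pmatrix}0&a_j\\ a_j^*&0\end{pmatrix}\in M_{2r}.
\]
Every $b\in W$ equals $(\rho(h_j))_j$ for some state $\rho$ on $M_{2r}$. Indeed, these vectors form a compact convex set, and no hyperplane strictly separates $b$ from it, because for all $c\in\mathbb R^N$
\[
\sum_jc_jb_j\le\Big\|\sum_jc_ja_j\Big\|=\max_\rho\ \rho\Big(\sum_jc_jh_j\Big).
\]
The equality holds because the largest eigenvalue of $\left(\begin{smallmatrix}0&a\\ a^*&0\end{smallmatrix}\right)$ is $\|a\|$.

Take $\delta$ from Lemma~\ref{count} and an integer $k\ge1/\delta$, and put
\[
u_j=\big(e^{ih_j/k}\big)^{\otimes k}\in M_{(2r)^k}.
\]
Let $b$ and $\rho$ be as above. Since $|e^{is}-1-is|\le s^2/2$ for real $s$, both $z=\rho(e^{ih_j/k})$ and $z'=e^{ib_j/k}$ are within $1/(2k^2)$ of $1+ib_j/k$. Both lie in the closed unit disc, so
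\[
|\rho^{\otimes k}(u_j)-e^{ib_j}|=|z^k-(z')^k|\le k\,|z-z'|\le1/k\le\delta .
\]
Now apply Lemma~\ref{count} with $d=(2r)^k$ and $\rho_b=\rho^{\otimes k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We apply \eqref{bowen} to the functions $\sigma\mapsto\re\sigma(x)$ with $\|x\|\le1$, which separate the points of the dual ball. Let $F$ consist of $m$ such functions, given by a set $\Omega$ of $m$ contractions in $A$. Fix $0<\eps\le1$ and $\eta>0$, and take $k$ from Lemma~\ref{ball}.

Given $n$, put $N=mn$ and list the elements $\alpha^l(x)$, for $x\in\Omega$ and $0\le l<n$, as $x_1,\dots,x_N$. The orbit vector of $\sigma$ is then $(\re\sigma(x_j))_j$. Choose $(\phi,\psi,B)$ attaining $r_n=\rcp(\Omega_n,\eps)$, and put $a_j=\phi(x_j)$.

By the Hahn--Banach theorem, each $\sigma$ in the dual ball equals $\sigma'\circ\pi$ for some functional $\sigma'$ on $\mathcal B(\mathcal H)$ of norm at most $1$. Then $\tau=\sigma'\circ\psi\in B^*$ has norm at most $1$, and $|\tau(a_j)-\sigma(x_j)|<\eps$ for all $j$. So every orbit vector is within $\eps$ of a point of $W$. A $4\eps$-separated set of orbit vectors therefore gives a $2\eps$-separated subset of $W$ of the same size. By Lemma~\ref{ball}, $s_n(F,4\eps)\le(2r_n)^ke^{\eta mn}$. As $k$ does not depend on $n$,
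\[
\limsup_{n\to\infty}\frac1n\log s_n(F,4\eps)\le k\,ht(\alpha,\Omega,\eps)+\eta m=\eta m .
\]
Since $\eta$ was arbitrary, the left side is $0$. Hence $\htop(S_\alpha)=0$ by \eqref{bowen}. The quasi-state space and, in the unital case, the state space are closed invariant subsets of the dual ball, so they have zero entropy too.
\end{proof}

\section{The commutative inequality}\label{commsec}

This section is not needed for Theorem~\ref{main}. Point evaluations on $C(X)$ are multiplicative, so they need no tensor power, and the factor $k$ disappears.

\begin{proof}[Proof of Theorem~\ref{comm}]
Let $F$ be a set of $m$ continuous functions $X\to[-1,1]$, and put $\Omega=\{e^{if}:f\in F\}$. Fix $0<\eps\le1$ and $\eta>0$, and take $\delta$ from Lemma~\ref{count}. Represent $C(X)$ by multiplication on $\ell^2(X)$, with standard basis $(\xi_x)_{x\in X}$.

Given $n$, put $N=mn$ and list the functions $f\circ T^l$, for $f\in F$ and $0\le l<n$, as $g_1,\dots,g_N$. Then $e^{ig_j}\in\Omega_n$. Choose $(\phi,\psi,B)$ attaining $r_n=\rcp(\Omega_n,\delta)$, and put
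\[
u_j=\phi(e^{ig_j})\oplus0\in B\oplus\mathbb C\subset M_{r_n+1}.
\]
For $x\in X$, the functional $\tau_x=\langle\psi(\cdot)\xi_x,\xi_x\rangle$ on $B$ is positive and has norm at most $1$. So $a\oplus c\mapsto\tau_x(a)+(1-\tau_x(1))c$ is a state on $B\oplus\mathbb C$. Extend it to a state $\rho_x$ on $M_{r_n+1}$. Then
\[
|\rho_x(u_j)-e^{ig_j(x)}|<\delta\qquad(1\le j\le N).
\]
Lemma~\ref{count}, applied to the orbit vectors $(g_j(x))_j$, gives $s_n(F,2\eps)\le(r_n+1)e^{\eta mn}$. Therefore
\[
\limsup_{n\to\infty}\frac1n\log s_n(F,2\eps)\le ht(\alpha,\Omega,\delta)+\eta m\le ht(\alpha)+\eta m .
\]
Let $\eta\to0$ and apply \eqref{bowen}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} S. Aaronson, \emph{Limitations of quantum advice and one-way communication}, Theory Comput. 1 (2005), 1--28.

\bibitem{ACHKN} S. Aaronson, X. Chen, E. Hazan, S. Kale and A. Nayak, \emph{Online learning of quantum states}, NeurIPS 2018; arXiv:1802.09025.

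\bibitem{AW} R. Ahlswede and A. Winter, \emph{Strong converse for identification via quantum channels}, IEEE Trans. Inform. Theory 48 (2002), 569--579.

\bibitem{Ba} T. Barak, \emph{An entropy bound for mean dimension of open covers}, arXiv:2610.08625.

\bibitem{Br} N. P. Brown, \emph{Topological entropy in exact $C^*$-algebras}, Math. Ann. 314 (1999), 347--367.

\bibitem{Bu} A. Buchholz, \emph{Operator Khintchine inequality in non-commutative probability}, Math. Ann. 319 (2001), 1--16.

\bibitem{E} J. Elton, \emph{Sign-embeddings of $\ell_1^n$}, Trans. Amer. Math. Soc. 279 (1983), 113--124.

\bibitem{GW} E. Glasner and B. Weiss, \emph{Quasi-factors of zero-entropy systems}, J. Amer. Math. Soc. 8 (1995), 665--686.

\bibitem{K} D. Kerr, \emph{Entropy and induced dynamics on state spaces}, Geom. Funct. Anal. 14 (2004), 575--594; arXiv:math/0302118.

\bibitem{K2} D. Kerr, \emph{A geometric approach to Voiculescu--Brown entropy}, Canad. Math. Bull. 47 (2004), 553--565; arXiv:math/0304475.

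\bibitem{KL1} D. Kerr and H. Li, \emph{Dynamical entropy in Banach spaces}, Invent. Math. 162 (2005), 649--686; arXiv:math/0407386.

\bibitem{KL2} D. Kerr and H. Li, \emph{Independence in topological and $C^*$-dynamics}, Math. Ann. 338 (2007), 869--926; arXiv:math/0603585.

\bibitem{LL} H. Li and K. Liu, \emph{Local entropy theory, combinatorics, and local theory of Banach spaces}, arXiv:2507.03338.

\bibitem{P} A. Pajor, \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}, Travaux en Cours 16, Hermann, Paris, 1985.

\bibitem{TJ} N. Tomczak-Jaegermann, \emph{The moduli of smoothness and convexity and the Rademacher averages of the trace classes $S_p$ $(1\le p<\infty)$}, Studia Math. 50 (1974), 163--182.

\bibitem{V} D. Voiculescu, \emph{Dynamical approximation entropies and topological entropy in operator algebras}, Comm. Math. Phys. 170 (1995), 249--281.

\end{thebibliography}

\end{document}
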